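\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}

\title[Cocycle Rigidity by Averaging]{An Averaging Proof of Cocycle Rigidity for Abelian Actions with Almost Rank One Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Vinhage's theorem that H\"older cocycles over generic restrictions of (twisted) Weyl chamber flows are cohomologous to constants. On a contractible cycle, the periodic cycle functional is independent of the base point and has average zero, so it vanishes. This observation replaces the theory of central extensions.
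\end{abstract}

\maketitle

\section{Introduction}

An Anosov flow has infinitely many independent obstructions to solving the cohomological equation. For the standard Anosov actions of higher-rank abelian groups, Katok and Spatzier \cite{ks94} found that only the constants survive. Their approach uses decay of matrix coefficients. It was extended to partially hyperbolic actions in \cite{ks94-partial}, and in great generality by Wang \cite{wang}, for cocycles with sufficiently many derivatives.

H\"older cocycles over partially hyperbolic actions are treated geometrically. One integrates the cocycle along paths in the contracted foliations, as in \cite{kk,knt}, and has to show that closed paths contribute nothing. Damjanovi\'c and Katok \cite{dk2005,dk2011} did this using presentations from algebraic $K$-theory. Vinhage \cite{vinhage-schur} and Vinhage and Wang \cite{vinhage-wang} did it using topological central extensions. In these works the action has higher rank in each simple factor of the ambient group.

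Vinhage \cite{vinhage} removed that requirement, allowing {\it almost rank one factors}: simple factors in which the action projects into a one-parameter subgroup. The basic example is the diagonal action on an irreducible quotient of $SL(2,\R)\times SL(2,\R)$. His proof, the only one we know of, topologizes the free product of the Lyapunov subgroups and passes to its commutator subgroup. It then produces a perfect central extension from Hopf's presentation, shows that this extension is a Lie group, and applies a triviality result from \cite{vinhage-schur}. We show that all of these steps can be replaced by one integration against Haar measure.

\subsection*{The Theorem and the Plan of the Proof}

The following is \cite[Theorem 1.1]{vinhage}, with the small additions that the target may be infinite-dimensional and the H\"older exponent is explicit. The terminology is fixed in the rest of this section.

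\begin{theorem}
\label{thm:main}
Let $\alpha$ be a generic restriction of a Weyl chamber flow, twisted or not, let $E$ be a real Banach space, and let $0<\theta\le 1$. Every $\theta$-H\"older cocycle over $\alpha$ with values in $E$ is cohomologous to a constant cocycle, with a $\theta/2$-H\"older transfer function.
\end{theorem}

Here is the idea. A relation among root elements of one simple factor traces out a closed path from {\it every} point $x$ of the homogeneous space. The periodic cycle functional of that path is therefore a continuous function $\phi(x)$. This function is invariant under the other factors, which have a dense orbit, so it is constant. It is also a uniform limit of sums of terms $F(x)-F(ux)$, so its integral is zero. Hence $\phi=0$.

Sections \ref{sec:paths} and \ref{sec:pcf} contain the standard facts about Lyapunov paths and the functional, with proofs, followed by the computation of the integral (Lemma \ref{lem:mean}). Section \ref{sec:vanishing} carries out the argument above, for the twisted and untwisted cases at once.

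\begin{remark}
The functional is due to Katok and Kononenko \cite{kk}. The scheme of treating first stable cycles, then relations in the group, then the lattice, is that of \cite{dk2005}. Our proof that $\phi$ is constant reformulates two ideas of \cite[\S 2.3 and \S 4.2]{vinhage}: paths in different factors commute modulo stable cycles, and density of the projections of the lattice then gives centrality. What we add is the use of the integral. Splitting an extension by normalizing functions to have mean zero is an old device elsewhere, for instance for Hamiltonians on a closed symplectic manifold.
\end{remark}

\subsection*{Weyl Chamber Flows and Their Restrictions}

We use the setting of \cite{vinhage}. Let $G=G_1\times\dots\times G_n$ with $n\ge2$, where each $G_i$ is a connected, simply connected, noncompact simple Lie group. Let $\Gamma\subset G$ be a lattice, not necessarily cocompact, whose projection to each $G_i$ is dense and which has no nonzero homomorphism to $\R$. Fix a split Cartan subalgebra $\mf A=\bigoplus\mf a_i$ of $\Lie(G)$.\footnote{The proof is the same for a nonsplit Cartan subalgebra, with roots and weights replaced by their real parts.} The roots of $G_i$ form a set $\Delta_i$ of functionals on $\mf A$.

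Put $A=\R^k\times\Z^l$ and let $\iota:A\to\mf A$ be a continuous homomorphism. Then $a\in A$ acts on $G/\Gamma$ as left translation by $\exp\iota(a)$. This action $\alpha$ is a {\it generic restriction of a Weyl chamber flow} when:
\begin{enumerate}
\item[($\mf G1$)] each $\Delta_i$ contains a root $r$ with $r\circ\iota\ne0$;
\item[($\mf G2$)] $r\circ\iota$ and $r'\circ\iota$ are not proportional for $r\in\Delta_i$, $r'\in\Delta_j$, $i\ne j$.
\end{enumerate}

\subsection*{Twisted Weyl Chamber Flows and Their Restrictions}

Suppose in addition that $\pi:G\to GL(V)$ is a finite-dimensional real representation and that $\pi(\Gamma)$ preserves a lattice $D\subset V$. Set
\[ L=G\ltimes_\pi V,\qquad \Lambda=\Gamma\ltimes_\pi D,\qquad M=L/\Lambda. \]
The action $\alpha$ of $A$ on $M$ by the same translations is a {\it generic restriction of a twisted Weyl chamber flow} when ($\mf G1$) and ($\mf G2$) hold and, for all weights $w,w'$ of $\pi$ and all roots $r$:
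\begin{enumerate}
\item[($\mf G3$)] $w\circ\iota\ne0$;
\item[($\mf G4$)] $w\circ\iota$ and $r\circ\iota$ are not proportional;
\item[($\mf G5$)] $w\circ\iota$ is not a negative multiple of $w'\circ\iota$.
\end{enumerate}
The untwisted case is $V=0$, so we work on $M$ throughout. We write $\mu$ for the $L$-invariant probability measure on $M$ and $x_0$ for the identity coset. When $a\in A$ appears as an element of $L$, it stands for $\exp\iota(a)$.

\subsection*{H\"older Cocycles}

Give $L$ a right-invariant Riemannian metric and $M$ the induced one. Then $d(x,y)=\min\{d(g,e):gx=y\}$, and in particular $d(\exp(X)x,x)\le\norm X$ for $X\in\Lie(L)$. A function $f:M\to E$ is {\it $\theta$-H\"older} if there is a constant $C$ with
\[ \norm{f(x)-f(y)}\le C\,d(x,y)^\theta\qquad\text{whenever } d(x,y)\le1. \]
By subdividing geodesics, the threshold $1$ can be replaced with any positive number at the cost of changing $C$. For noncompact $M$, uniformity of $C$ is what makes the periodic cycle functional converge, here as in \cite{vinhage}. We do not require $f$ to be bounded.

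A {\it $\theta$-H\"older cocycle} is a map $\beta:A\times M\to E$ such that each $\beta(a,\cdot)$ is $\theta$-H\"older and
\begin{equation}
\label{eq:cocycle}
\beta(a+b,x)=\beta(a,bx)+\beta(b,x).
\end{equation}
It is {\it cohomologous to a constant}, with {\it transfer function} $h:M\to E$, if
\[ \beta(a,x)=h(ax)-h(x)+j(a) \]
for some homomorphism $j:A\to E$.

\section{Lyapunov Paths}
\label{sec:paths}

In this section we extract two consequences of genericity. Put $G_0=V$. For $0\le i\le n$, grouping root spaces or weight spaces according to their pullbacks under $\iota$ gives a finite decomposition
\[ \Lie(G_i)=\bigoplus_\chi\mf u_{i,\chi} \]
indexed by functionals $\chi:A\to\R$, possibly zero. Each summand is $\Ad(A)$-invariant, the functionals add under brackets, and
\begin{equation}
\label{eq:contraction}
\norm{\Ad(a)X}\le Ce^{\chi(a)}\norm X\qquad(a\in A,\ X\in\mf u_{i,\chi}).
\end{equation}

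\begin{definition}
Let $\chi\neq0$. A vector $X\in\mf u_{i,\chi}$ is a {\it Lyapunov vector}, and $u=\exp X$ is a {\it leg} of {\it type} $i$, {\it exponent} $\chi$ and {\it size} $\norm X$. We regard $i$, $\chi$ and $X$ as part of the data of the leg. An element $a\in A$ {\it contracts} $u$ if $\chi(a)<0$.
\end{definition}

Legs $u_1,\dots,u_q$ and a point $x$ determine the {\it Lyapunov path} with vertices $x$, $u_1x$, \dots, $u_q\cdots u_1x$.

\begin{lemma}
\label{lem:common}
If two legs have different types, or both have type $0$, then some $a\in A$ contracts both.
\end{lemma}

\begin{proof}
Their exponents are nonzero, and by ($\mf G2$), ($\mf G4$) or ($\mf G5$) neither is a negative multiple of the other. So both are negative on a nonempty open cone in $\R^{k+l}$, and such a cone contains an integer point.
\end{proof}

The next lemma is the familiar step two case of the ball-box theorem (compare \cite[Chapter 2]{montgomery}).

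\begin{lemma}
\label{lem:generate}
Every $g\in L$ close enough to $e$ is a product of at most $4\dim L$ legs of size at most $C\,d(g,e)^{1/2}$. The legs generate $L$, and those of type $i$ generate $G_i$.
\end{lemma}

\begin{proof}
Write $\Lie(L)=\mf n\oplus\mf u$, where $\mf n=\bigoplus_i\mf u_{i,0}$ and $\mf u$ is the span of the Lyapunov vectors. Let $\mf h=\mf u+[\mf u,\mf u]$. From $[\mf n,\mf u]\subset\mf u$ we get $[\mf u,\Lie(L)]\subset\mf h$ and, by the Jacobi identity, $[\mf n,\mf h]\subset\mf h$. Thus $\mf h$ is an ideal. It contains $V$ by ($\mf G3$) and meets each simple factor nontrivially by ($\mf G1$), so $\mf h=\Lie(L)$.

Choose a basis $Z_1,\dots,Z_d$ of $\Lie(L)$ in which each $Z_s$ is a Lyapunov vector $X$ or a bracket $[X,Y]$ of two Lyapunov vectors. Accordingly, let
\[ \gamma_s(t)=\exp(tX)\qquad\text{or}\qquad \gamma_s(t)=\bigl[\exp(\sgn(t)|t|^{1/2}X),\,\exp(|t|^{1/2}Y)\bigr]. \]
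In the second case $\log\gamma_s(t)=t[X,Y]+|t|^{3/2}R_\pm(|t|^{1/2})$ for small $\pm t\ge0$, with $R_\pm$ smooth. So in both cases $\gamma_s$ is $C^1$ near $0$, with $\gamma_s'(0)=Z_s$. By the inverse function theorem, every $g$ near $e$ equals $\gamma_1(t_1)\cdots\gamma_d(t_d)$ with $|t_s|\le C\,d(g,e)$. This is the first assertion.

Since $L$ is connected, the legs generate it. The last assertion follows by projecting to $G_i$ when $i\ge1$, and from ($\mf G3$) when $i=0$.
\end{proof}

\section{The Periodic Cycle Functional and Its Mean}
\label{sec:pcf}

Fix a $\theta$-H\"older cocycle $\beta$. For a leg $u$ and an element $a$ contracting it, define
\begin{equation}
\label{eq:p}
p(u,x)=\lim_{m\to\infty}\bigl(\beta(ma,x)-\beta(ma,ux)\bigr).
\end{equation}
This is the value that $h(ux)-h(x)$ must take if $h$ is a H\"older transfer function. The {\it periodic cycle functional} of a Lyapunov path is the sum
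\begin{equation}
\label{eq:P}
P(u_q,\dots,u_1;x)=\sum_{s=1}^q p(u_s,u_{s-1}\cdots u_1x).
\end{equation}
The following properties are well known \cite{kk,knt,dk2005}.

\begin{lemma}
\label{lem:pcf}
The limit \eqref{eq:p} exists uniformly in $x$ and does not depend on $a$. Moreover:
\begin{enumerate}[(a)]
\item $p(u,\cdot)$ is continuous, and $\norm{p(\exp X,x)}\le C_R\norm X^\theta$ for all $x$ and all legs $\exp X$ of size at most $R$;
\item $p(bub^{-1},bx)-p(u,x)=\beta(b,ux)-\beta(b,x)$ for all $b\in A$;
\item if $u_q\cdots u_1=e$ and one element of $A$ contracts all the $u_s$, then the function $P(u_q,\dots,u_1;\cdot)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p_a$ for the limit until independence is proved. Let $u=\exp X$ have exponent $\chi$ and size at most $R$. By \eqref{eq:cocycle},
\begin{equation}
\label{eq:series}
\beta(ma,x)-\beta(ma,ux)=\sum_{s=0}^{m-1}\bigl(\beta(a,a^sx)-\beta(a,a^sux)\bigr).
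\end{equation}
Since $a^sux=\exp(\Ad(a^s)X)a^sx$, \eqref{eq:contraction} bounds the norm of the $s$th term by $C_{a,R}\,e^{s\theta\chi(a)}\norm X^\theta$. This gives uniform convergence, and (a) for $p_a$.

Expanding $\beta(ma+b,y)$ in two ways gives
\[ \beta(ma,by)-\beta(ma,y)=\beta(b,a^my)-\beta(b,y). \]
Subtract this identity at $y=ux$ from the identity at $y=x$, and let $m\to\infty$. As $d(a^mx,a^mux)\to0$, we obtain (b) for $p_a$.

If $b$ also contracts $u$, apply (b) with $mb$ in place of $b$. The term $p_a(b^mub^{-m},b^mx)$ tends to zero by (a), which leaves $p_a(u,x)=p_b(u,x)$. There are finitely many exponents, so the constant in (a) can now be chosen to depend only on $R$.

For (c), use the same $a$ in every term of \eqref{eq:P}. The sum telescopes to zero before the limit is taken.
\end{proof}

\begin{lemma}
\label{lem:mean}
For every leg $u$, we have $\int_M p(u,x)\,d\mu(x)=0$.
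\end{lemma}

\begin{proof}
Composing with continuous linear functionals, we may assume $E=\R$. By \eqref{eq:series}, $p(u,\cdot)$ is a uniform limit of bounded functions $F-F\circ u$, with $F=\beta(ma,\cdot)$ continuous. If $F$ is bounded, as it is for compact $M$, then $\int(F-F\circ u)\,d\mu=0$ because $u$ preserves $\mu$. In general, apply this to $F_T=\max(-T,\min(F,T))$ and let $T\to\infty$. Dominated convergence applies, since $|F_T-F_T\circ u|\le|F-F\circ u|$.
\end{proof}

\section{Vanishing on Cycles}
\label{sec:vanishing}

\subsection{The Averaging Argument}

To follow a path from all base points at once, let $\mc B$ be the space of bounded continuous functions $M\to E$ with integral zero. It is invariant under $L$, so $L\times\mc B$ is a group with the product
\begin{equation}
\label{eq:product}
(g,\phi)(g',\phi')=(gg',\ \phi\circ g'+\phi').
\end{equation}
By Lemmas \ref{lem:pcf}(a) and \ref{lem:mean}, each leg $u$ has a lift $\wt u=(u,p(u,\cdot))$ in this group, and
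\[ \wt u_q\cdots\wt u_1=\bigl(u_q\cdots u_1,\ P(u_q,\dots,u_1;\cdot)\bigr). \]
By Lemma \ref{lem:pcf}(c), the lift of $u^{-1}$ is $\wt u^{-1}$, and more generally:
\begin{itemize}
\item[($*$)] a relation among legs contracted by a common element of $A$ also holds among their lifts.
\end{itemize}
Let $\wt L$ be the group generated by all the lifts, and $\wt G_i$ the subgroup generated by the lifts of legs of type $i$. The next theorem says that {\it every} relation among legs holds among their lifts.

\begin{theorem}
\label{thm:key}
The projection $\omega:\wt L\to L$, $(g,\phi)\mapsto g$, is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generate}, $\omega$ is onto and $\omega(\wt G_i)=G_i$. Lemma \ref{lem:common} and ($*$) give three facts, of which only the first is needed when $V=0$.
\begin{enumerate}[(i)]
\item {\it $\wt G_i$ and $\wt G_j$ commute for distinct $i,j\ge1$.} Indeed, their generators do.

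\item {\it $\omega$ is injective on $\wt G_0$.} Lifts of legs of type $0$ commute, and lifting is a homomorphism on each $\mf u_{0,\chi}$. So every element of $\wt G_0$ is a product $\prod_\chi\wt v_\chi$ with one $v_\chi\in\mf u_{0,\chi}$ for each $\chi$. Its image $\sum_\chi v_\chi$ vanishes only if every $v_\chi$ does.

\item {\it $\wt G_0$ is normal in $\wt L$.} Let $u=\exp X$ be a leg of type $i\ge1$ and $v$ a leg of type $0$, with exponents $\chi$ and $\chi'$. Then $uvu^{-1}=\sum_{m\ge0}d\pi(X)^mv/m!$. The nonzero terms are finitely many legs of type $0$, with exponents $\chi'+m\chi$. An element contracting $u$ and $v$ contracts all of them, so $\wt u\,\wt v\,\wt u^{-1}\in\wt G_0$.
\end{enumerate}

By (i) and (iii), every element of $\wt L$ is a product $z_0z_1\cdots z_n$ with $z_i\in\wt G_i$. Suppose this product lies in $\ker\omega$. Factorization in $L=G_0G_1\cdots G_n$ is unique, so each $z_i$ lies in $\ker\omega$. Then $z_0$ is trivial by (ii).

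Fix $i\ge1$ and write $z_i=(e,\phi)$. This element commutes with $\wt G_j$ for every $j\ne i$. For $j\ge1$ this is (i). For $j=0$, the commutators lie in $\wt G_0\cap\ker\omega$ by (iii), and so are trivial by (ii). By \eqref{eq:product}, $(e,\phi)$ commutes with $(g,\psi)$ exactly when $\phi\circ g=\phi$. Hence $\phi$ is invariant under
\[ N=\prod_{0\le j\le n,\ j\ne i}G_j=\ker(L\to G_i). \]
Since $\Gamma$ projects densely to $G_i$, the set $N\Lambda$ is dense in $L$, so the orbit $Nx_0$ is dense in $M$. The continuous function $\phi$ is therefore constant. Its integral is zero, so $\phi=0$ and $z_i$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first pass from $\Gamma$ to $\Lambda$, by the recurrence argument commonly used to prove the Borel density theorem (compare \cite{furstenberg}).

\begin{lemma}
\label{lem:hom}
Every homomorphism $\tau:\Lambda\to E$ is zero.
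\end{lemma}

\begin{proof}
We may assume $E=\R$. Then $\tau|_\Gamma=0$ by hypothesis. The restriction $\tau|_D$ extends to a linear functional $\ell\in V^*$, which is $\Gamma$-invariant because $\tau$ is invariant under conjugation. So $g\Gamma\mapsto\ell\circ\pi(g)^{-1}$ is a continuous $G$-equivariant map $G/\Gamma\to V^*$. By ($\mf G3$), some $a\in A$ acts on $V^*$ with no eigenvalue of modulus one, and hence with no recurrent vector other than $0$. By Poincar\'e recurrence, $a$ has a recurrent point $g\Gamma$. Its image $\ell\circ\pi(g)^{-1}$ is recurrent, so $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Using Theorem \ref{thm:key}, write $\omega^{-1}(g)=(g,c(g,\cdot))$. Then $c(u,x)=p(u,x)$ for every leg $u$, and \eqref{eq:product} gives
\[ c(gg',x)=c(g,g'x)+c(g',x). \]
In particular, $\lambda\mapsto c(\lambda,x_0)$ is a homomorphism on $\Lambda$, so it is zero by Lemma \ref{lem:hom}. Thus $h(gx_0)=c(g,x_0)$ is a well-defined function on $M$, and
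\begin{equation}
\label{eq:h}
h(ux)-h(x)=p(u,x)
\end{equation}
for every leg $u$ and every $x\in M$.

If $d(x,y)$ is small, write $y=gx$ with $d(g,e)=d(x,y)$ and factor $g$ as in Lemma \ref{lem:generate}. Summing \eqref{eq:h} over the legs and using Lemma \ref{lem:pcf}(a) gives
\[ \norm{h(y)-h(x)}\le C\,d(x,y)^{\theta/2}. \]
So $h$ is $\theta/2$-H\"older.

Finally, fix $b\in A$. By \eqref{eq:h} and Lemma \ref{lem:pcf}(b), the function
\[ x\mapsto\beta(b,x)-h(bx)+h(x) \]
is invariant under every leg. It is therefore invariant under $L$, and so equal to a constant $j(b)$. By \eqref{eq:cocycle}, $j$ is a homomorphism.
\end{proof}

\begin{remark}
Simple connectivity of $G$ was never used. The absence of homomorphisms $\Gamma\to\R$ was used only in Lemma \ref{lem:hom}. On the other hand, Lemma \ref{lem:mean} relies on a measure preserved by all the legs, so the argument as it stands says nothing about perturbations of $\alpha$.
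\end{remark}

\end{document}
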